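# Flavor-decomposed gravitational form factors of the baryon octet: SU(3) breaking and the twist-4 part from chiral dynamics

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive the up, down, strange and gluon gravitational form factors of the baryon octet through third order in three-flavor chiral perturbation theory. The calculation includes unequal meson masses, intermediate decuplet states, and both the twist-2 and twist-4 parts of the energy-momentum tensor. The leading SU(3) breaking of the $D$-terms is of order $m_q^{1/2}$. We obtain it in closed form, with no constants beyond masses, the decay constant, the axial couplings and the parton momentum fractions of the pion. For the proton, this term cancels more than half of the strange $D$-term of the SU(3)-symmetric chiral quark-soliton model, and it lifts the nearly vanishing isovector $D$-term of that model to about its two-flavor value. The same constants fix all distributions at long distances, including that of the twist-4 form factor $\bar c$. In the chiral limit these tails are exact. Every quark flavor is pulled inward by a force density proportional to $r^{-7}$, and the twist-4 part reverses the sign of the gluon normal force.

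## 1 Introduction

The strange quark enters the nucleon only through pair creation, which makes it a clean probe of the sea [1]. Its effects can depend strongly on its mass. The baryon magnetic moments, for example, depart from flavor SU(3) symmetry already at order $m_q^{1/2}$, because a kaon cloud has a shorter range than a pion cloud [2].

The role of strangeness is also an open question for the gravitational form factors (GFFs). These describe the distributions of mass, spin and stress [3], and they have become accessible to experiment [4] and to lattice QCD [5]. Won, Kim and Kim [6] decomposed the GFFs of the whole octet into flavors in the chiral quark-soliton model ($\chi$QSM). They found a large strange $D$-term of the proton, $D^s_p=-0.44$. They also found that the isovector $D$-term drops from $0.30$ with two flavors to $0.06$ with three. The sizable strange $D$-term remains a main conclusion of their recent review [7]. That analysis has two restrictions: the three quark masses are equal, so that the kaon weighs 139 MeV, and the twist-4 part of the flavor-decomposed energy-momentum tensor (EMT) is left out.

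Both restrictions have been addressed in part. SU(3) breaking has been studied in the $\chi$QSM to first order in $m_s$ for the flavor singlet [8], and in a quark-diquark model [9]. The twist-4 form factor $\bar c$ has been estimated in models [10, 11], and its forward value is constrained by the trace anomaly [12, 13].

The work closest to ours concerns the pion cloud of the nucleon with two flavors. Its twist-2 quark and gluon matrix elements were obtained in Refs. [14–16]. The tails of the total EMT were derived in Refs. [17, 18], and the total GFFs have been treated dispersively [19]. With three flavors, the forward twist-2 matrix elements are known at one loop [20, 21], and the sea-quark distributions of the proton have been modeled with regulated meson loops [22]. To our knowledge, neither the SU(3) breaking of the flavor-decomposed $D$-terms nor the long-range part of $\bar c$ has been derived without a model.

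In this work we derive both, for every octet baryon and every parton species. We rely only on chiral effective theory and the trace anomaly. Model input enters solely when we convert the predicted SU(3) breaking into absolute values of the $D$-terms.

The paper is organized as follows. Section 2 defines the form factors and distributions. In Section 3 we construct the effective EMT operator and compute its matrix element. Section 4 presents the tails, the sign properties and the $D$-terms, and Section 5 concludes.

## 2 QCD energy-momentum tensor

### 2.1 Twist decomposition and matrix element

We label the partons by $a=u,d,s,g$ and set $m_u=m_d=\hat m\le m_s$. Each part of the symmetric EMT is the sum of a traceless twist-2 operator and a twist-4 trace:

$$
T_a^{\mu\nu}=\bar T_a^{\mu\nu}+\tfrac14 g^{\mu\nu}\Theta_a ,\qquad 
\Theta_a=m_a\bar\psi_a\psi_a+x_a\,\mathcal A .
\tag{2.1}
$$

The mass term is absent for the gluon, and $\mathcal A=T^\mu{}_\mu-\sum_q m_q\bar\psi_q\psi_q$ is the trace anomaly. The numbers $x_q=x$ and $x_g=1-3x$ specify the scheme. The choice $x=0$ is that of Refs. [6, 23]. In the $\overline{\rm MS}$ scheme $x=-2/27$, up to $O(\alpha_s)$ corrections to $x$ and to the mass terms [12]. We keep $x$ general, and assume $x\le0$ in statements about signs.

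For a baryon $B$ of mass $M$, with $P=(p+p')/2$, $\Delta=p'-p$ and $t=\Delta^2$, the GFFs are defined by

$$
\langle p'|T_a^{\mu\nu}|p\rangle=\bar u'\left[A^a\frac{P^\mu P^\nu}{M}+J^a\frac{iP^{\{\mu}\sigma^{\nu\}\rho}\Delta_\rho}{2M}+D^a\frac{\Delta^\mu\Delta^\nu-g^{\mu\nu}t}{4M}+\bar c^aMg^{\mu\nu}\right]u .
\tag{2.2}
$$

### 2.2 Three-dimensional distributions

The Breit-frame Fourier transform of Eq. (2.2), divided by $2P^0$, defines the distributions [3, 6]. With $\boldsymbol n=\boldsymbol r/r$,

$$
T_a^{00}=\bar\varepsilon^a+\hat\varepsilon^a,\qquad 
T_a^{0k}=\frac{3\rho_J^a}{2r}(\boldsymbol\sigma\times\boldsymbol n)^k,\qquad 
T_a^{ij}=p^a\delta^{ij}+s^a\left(n^in^j-\tfrac13\delta^{ij}\right).
\tag{2.3}
$$

Here $\bar\varepsilon^a$ is the twist-2 energy density, $\hat\varepsilon^a=\langle\Theta_a\rangle/4$ is the twist-4 one, and the pressure is $p^a=\bar\varepsilon^a/3-\hat\varepsilon^a$. Let $M\bar{\mathcal E}^a(t)$ and $M\hat{\mathcal E}^a(t)$ be the Fourier transforms of the two energy densities. Then

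$$
\bar{\mathcal E}^a=\frac34\left[A^a-\frac{t}{4M^2}\left(A^a-2J^a+\frac{D^a}{3}\right)\right],\qquad 
\bar c^a=\hat{\mathcal E}^a-\frac13\bar{\mathcal E}^a+\frac{t}{6M^2}D^a .
\tag{2.4}
$$

The local stability criterion [24] asks that the normal force $p_r=\frac23s+p$ be positive. The divergence $\partial_iT_a^{ij}=n^j\mathcal F^a$ is the force density exerted on species $a$ by the others [11, 25]. In terms of the Fourier transform $\bar c^a(r)$,

$$
\mathcal F^a=\frac{dp_r^a}{dr}+\frac{2s^a}{r}=-M\frac{d\bar c^a(r)}{dr}.
\tag{2.5}
$$

## 3 Chiral effective theory

### 3.1 Baryons and Goldstone bosons

We use heavy-baryon chiral perturbation theory with an explicit decuplet [26, 27]. The meson masses $m_\alpha$, the transfer $\sqrt{-t}$, the inverse distance $1/r$ and the decuplet-octet splitting $\delta$ all count as a small scale $Q$. Quark masses and the splittings within a multiplet count as $Q^2$.

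The mesons are described by $U=\exp(i\lambda^\alpha\phi_\alpha/f)$, with $f=93$ MeV for the pion. Their leading coupling to a baryon at the origin is

$$
H_{\rm int}=\frac1{2f}\,G^{i\alpha}\,\partial_i\phi_\alpha(\boldsymbol 0).
\tag{3.1}
$$

The operator $G^{i\alpha}$ contains the octet couplings $g_D$ and $g_F$, with $g_A=g_D+g_F$, and the octet-decuplet coupling $g_C$.

Let $P_n$ project on the octet ($n=8$) or the decuplet ($n=10$), with excitation energies $\delta_8=0$ and $\delta_{10}=\delta$. We will need only the pairs $\alpha=\beta$ and $\{\alpha,\beta\}=\{3,8\}$. For these, the spin algebra gives

$$
\langle B|G^{i\alpha}P_nG^{j\beta}|B\rangle=W_n^{\alpha\beta}\left(\delta^{ij}+i\eta_n\epsilon^{ijl}\sigma^l\right),\qquad \eta_8=1,\quad\eta_{10}=-\tfrac12 .
\tag{3.2}
$$

The weights $W_n^{\alpha\beta}$ are real and symmetric, and $W_n^{\alpha\alpha}\ge0$. They are listed in Appendix B.

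### 3.2 Effective EMT operator

The flavor-nonsinglet EMT is not a Noether current, but its chiral transformation law fixes its mesonic form. Let $\Pi_q$ project on flavor $q$, and put $L_\mu=iU\partial_\mu U^\dagger$ and $R_\mu=iU^\dagger\partial_\mu U$. At order $Q^2$, chiral symmetry and parity allow three symmetric tensors:

$$
{\rm tr}\,\Pi_q\big(\{L_\mu,L_\nu\}+\{R_\mu,R_\nu\}\big),\qquad {\rm tr}\,L_\mu L_\nu,\qquad {\rm tr}\,\Pi_q\,\partial_{\{\mu}(L+R)_{\nu\}} .
$$

The third is odd under charge conjugation and drops out. Expanding the other two to second order in the fields gives

$$
\bar T_a^{\mu\nu}=\kappa_a^{\alpha\beta}\left(\partial^\mu\phi_\alpha\,\partial^\nu\phi_\beta-\tfrac14g^{\mu\nu}\,\partial\phi_\alpha\!\cdot\partial\phi_\beta\right),
\tag{3.3}
$$

$$
\kappa_q=v\,\tau_q+A_\pi^s\,\mathbb 1,\qquad \kappa_g=A_\pi^g\,\mathbb 1,\qquad \tau_q^{\alpha\beta}=\tfrac14{\rm tr}\big(\Pi_q\{\lambda^\alpha,\lambda^\beta\}\big).
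\tag{3.4}
$$

As in the two-flavor case [14, 15], the forward one-pion matrix element identifies the constants. The $A^a_\pi$ are the momentum fractions of the pion in the chiral limit, and $v=2(A_\pi^u-A_\pi^s)$. They obey $v+3A^s_\pi+A^g_\pi=1$ and carry all the dependence on the renormalization scale. In statements about signs we assume $v>0$ and $A_\pi^s,A_\pi^g\ge0$.

The matrices $\tau_q$ add up to $\mathbb 1$. Their nonzero entries are as follows:

| | $\pi$ | $K^\pm$ | $K^0,\bar K^0$ | $\eta$ | $\tau^{38}=\tau^{83}$ |
|---|---|---|---|---|---|
| $\tau_u$ | $1/2$ | $1/2$ | $0$ | $1/6$ | $1/(2\sqrt3)$ |
| $\tau_d$ | $1/2$ | $0$ | $1/2$ | $1/6$ | $-1/(2\sqrt3)$ |
| $\tau_s$ | $0$ | $1/2$ | $1/2$ | $2/3$ | $0$ |

The twist-4 operator requires no new constant. The mass term is $-m_q\,\partial\mathcal L/\partial m_q$, and the total trace is $-(\partial\phi_\alpha)^2+2m_\alpha^2\phi_\alpha^2$ by the low-energy theorem of Refs. [28, 29]. With $m_\alpha^2=2B_0\sum_qm_q\tau_q^{\alpha\alpha}$, where $B_0$ is the condensate parameter, Eq. (2.1) becomes

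$$
\Theta_a=B_0m_a\,\tau_a^{\alpha\beta}\phi_\alpha\phi_\beta+x_a\sum_\alpha\left[-(\partial\phi_\alpha)^2+\tfrac32m_\alpha^2\phi_\alpha^2\right].
\tag{3.5}
$$

### 3.3 Matrix element of the EMT current at one loop

A connected graph with $L$ loops is of order $Q^\nu$, where

$$
\nu=1+2L+\sum_{\rm meson}(d-2)+\sum_{\rm baryon}(d-1).
\tag{3.6}
$$

The sums run over the purely mesonic and the one-baryon vertices, including the EMT insertion, and $d$ is the order of a vertex. The graphs fall into two classes.

In the first class the EMT is a one-baryon operator, so $\boldsymbol\Delta$ can be routed along the baryon line. Static propagators do not depend on spatial momenta. These graphs are therefore polynomials in $\boldsymbol\Delta$ and do not contribute at $r>0$.

Through $\nu=3$, the loop graphs of this class contain at most one subleading vertex and are at most linear in $\boldsymbol\Delta$. (The $\boldsymbol\Delta^2$ term of a kinetic insertion cancels against the kinetic energy of the external baryon.) They renormalize the forward values of $A$, $J$ and $\bar c$, but cannot produce the structure $\Delta^i\Delta^j$ that defines $D$. Tree graphs do produce it, with a coefficient that cannot contain a quark mass before $\nu=4$. This coefficient is an SU(3)-symmetric constant, which we call $\mathring D_B^a$.

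In the second class the EMT is mesonic. Parity forbids a term linear in $\phi$, so these graphs start at $\nu=3$. The graph in which both mesons end on one baryon vertex vanishes, because that vertex is proportional to $f^{\alpha\beta\gamma}$, while Eqs. (3.3) and (3.5) contain only $\alpha=\beta$ and $\{3,8\}$. What remains is the triangle graph, in which the baryon emits one meson and absorbs the other.

We evaluate the triangle in Euclidean time $\tau$, as one does for the Casimir–Polder interaction [30]. At frequency $\omega$ the meson propagator is

$$
Y_\alpha(r)=\frac{e^{-E_\alpha r}}{4\pi r},\qquad E_\alpha=\sqrt{m_\alpha^2+\omega^2}.
$$

Second-order perturbation theory in Eq. (3.1), with both time orderings and Eq. (3.2), gives

$$
\langle\phi_\alpha(\boldsymbol x,\tau)\phi_\beta(\boldsymbol y,0)\rangle_B=\sum_n\frac{W_n^{\alpha\beta}}{4f^2}\int_{-\infty}^{\infty}\frac{d\omega}{\pi}\,e^{-i\omega\tau}\,\frac{\delta_n\delta^{ij}-\eta_n\omega\,\epsilon^{ijl}\sigma^l}{\delta_n^2+\omega^2}\,\partial_iY_\alpha(\boldsymbol x)\,\partial_jY_\beta(\boldsymbol y).
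\tag{3.7}
$$

For $n=8$ the limit $\delta_n\to0^+$ is understood. We introduce the kernels

$$
\Phi=Y_\alpha'Y_\beta',\qquad S=Y_\alpha''Y_\beta''-\frac{\Phi}{r^2},\qquad K=Y_\alpha''Y_\beta''+\frac{2\Phi}{r^2}+\omega^2\Phi ,
\tag{3.8}
$$

and, for a flavor matrix $\kappa$ and a kernel $h$, the notation

$$
[\kappa;h]=\frac1{4f^2}\sum_{n,\alpha,\beta}\kappa^{\alpha\beta}W_n^{\alpha\beta}\langle h\rangle_n,\qquad 
\langle h\rangle_n=\int_{-\infty}^\infty\frac{d\omega}{\pi}\frac{\delta_n}{\delta_n^2+\omega^2}\,h(\omega).
\tag{3.9}
$$

For the octet, $\langle h\rangle_8=h(0)$.

We now apply the operators (3.3) and (3.5) to Eq. (3.7), using $\partial^0=i\partial_\tau$. The bilinears $\phi_\alpha\phi_\beta$, $\dot\phi_\alpha\dot\phi_\beta$ and $\partial\phi_\alpha\cdot\partial\phi_\beta$ give the kernels $\Phi$, $-\omega^2\Phi$ and $-K$, respectively. The bilinear $\partial_k\phi_\alpha\partial_l\phi_\beta$ gives $n_kn_lS+\delta_{kl}\Phi/r^2$. The spin-dependent term of Eq. (3.7) is odd in $\omega$ and survives only in $T^{0k}$. The complete distributions at order $Q^3$ and $r>0$ are therefore

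$$
\begin{aligned}
\bar\varepsilon^a&=\big[\kappa_a;\tfrac14K-\omega^2\Phi\big],\qquad\qquad s^a=[\kappa_a;S],\\
\hat\varepsilon^a&=\tfrac14\big[B_0m_a\tau_a;\Phi\big]+\tfrac14x_a\big[\mathbb 1;K+\tfrac32m_\alpha^2\Phi\big],\\
\rho_J^a&=\frac1{6f^2}\sum_{n,\alpha,\beta}\eta_n\kappa_a^{\alpha\beta}W_n^{\alpha\beta}\int_{-\infty}^\infty\frac{d\omega}{\pi}\frac{\omega^2\,\Phi}{\delta_n^2+\omega^2}.
\end{aligned}
\tag{3.10}
$$

The pressure and the force follow from Section 2.2.

The same graph is evaluated in momentum space in Appendix A. It gives our main result:

$$
\boxed{\;D_B^a(t)=\mathring D_B^a+\frac{M}{48\pi f^2}\sum_{n,\alpha,\beta}\kappa_a^{\alpha\beta}\,W_n^{\alpha\beta}\,H_{\delta_n}(t;m_\alpha,m_\beta)+O(Q^2\ln Q)\;}
\tag{3.11}
$$

The loop function is

$$
H_\delta=3\int_0^1dz\,z\bar z\left[(m_\alpha^2+m_\beta^2-2\delta^2-t)\,\frac{2\arccos(\delta/\mathcal M_0)}{\pi\sqrt{\mathcal M_0^2-\delta^2}}-\frac{4\delta}{\pi}\ln\frac{\mathcal M_0}{\lambda}\right],
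\tag{3.12}
$$

where $\bar z=1-z$ and $\mathcal M_0^2=zm_\alpha^2+\bar zm_\beta^2-z\bar zt$. The integrand is continued analytically for $\mathcal M_0<\delta$. The scale $\lambda$ can be absorbed in $\mathring D^a_B$. Thus neither the $t$ dependence nor the quark-mass dependence of $D_B^a$ involves a counterterm at this order. The corresponding expressions for $A$, $J$ and $\bar c$ are given in Appendix A.

As a check, we keep only the pion-nucleon loop and sum over $a$. We then find the term $g_A^2Mm_\pi/(16\pi f^2)$ in $D(0)$, and the following nonanalytic terms in the slopes:

$$
D'(0)=-\frac{g_A^2M}{40\pi f^2m_\pi},\qquad A'(0)=-\frac{7g_A^2m_\pi}{128\pi f^2M},\qquad J'(0)=-\frac{g_A^2\ln m_\pi}{32\pi^2f^2}.
$$

All four agree with Eqs. (16) and (18) of Ref. [18].

## 4 Results

### 4.1 Mass and angular momentum distributions

We begin with the three-flavor chiral limit. For $r\gg1/\delta$ the decuplet and all graphs with $\nu>3$ are suppressed by further powers of $1/r$. The leading tails are therefore exact in QCD, with all constants taken in the chiral limit.

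Define $k_B^a={\rm tr}(\kappa_aW_8)$ and $w={\rm tr}\,W_8$. Appendix B gives

$$
k^q_B=v\,w_B^q+A_\pi^s\,w,\qquad k_B^g=A_\pi^g\,w,\qquad w=\tfrac{20}3g_D^2+12g_F^2,
\tag{4.1}
$$

$$
w_p^{u,s}=\tfrac{17}9g_D^2\pm\tfrac{10}3g_Dg_F+5g_F^2,\qquad w_p^d=\tfrac{26}9g_D^2+2g_F^2,\qquad w_\Lambda^s=\tfrac{14}9g_D^2+6g_F^2 .
\tag{4.2}
$$

The upper sign refers to $u$. The remaining weights follow from flavor permutations, isospin and $\sum_qw_B^q=w$. All are positive definite forms in $g_D$ and $g_F$.

For massless mesons at $\omega=0$ we have $S=3/(16\pi^2r^6)$ and $K=2S$. In addition, $\int d\omega\,\Phi=5/(32\pi^2r^5)$. With $\mathcal N=1/(64\pi^2f^2)$, Eq. (3.10) then gives

$$
\bar\varepsilon^a\simeq\frac{3\mathcal Nk_B^a}{2r^6},\qquad 
\hat\varepsilon^a\simeq\frac{3\mathcal Nx_aw}{2r^6},\qquad 
\rho_J^a\simeq\frac{5\mathcal Nk_B^a}{3\pi r^5}.
\tag{4.3}
$$

The twist-2 part thus carries half of the total energy density in the tail, although it carries three quarters of the mass. The angular momentum density of every flavor is positive at large $r$. This includes the $d$ quark in the proton, whose density is negative throughout in Ref. [6].

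For $g_D=0.80$ and $g_F=0.46$ we find $w_p^u:w_p^d:w_p^s=0.513:0.334:0.153$. The flavor factor of the leading term in the $\chi$QSM is a special case of the same formula. There $v=1$, the coupling $G^{i\alpha}$ is proportional to the Wigner function $D_{\alpha i}$, and all rotational states are treated as degenerate. Closure then gives a strange fraction $(1-\langle D_{88}\rangle)/3=7/30$.

### 4.2 Mechanical properties: Twist-2 and twist-4 parts

In the chiral limit, Eqs. (3.10) and (2.5) give

$$
s^a\simeq\frac{3\mathcal Nk_B^a}{r^6},\qquad 
p_r^a\simeq\frac{\mathcal N(5k_B^a-3x_aw)}{2r^6},\qquad 
\mathcal F^a\simeq-\frac{9\mathcal N(k_B^a-x_aw)}{r^7}.
\tag{4.4}
$$

The forces sum to zero, since $\sum_ak^a_B=w$ and $\sum_a x_a=1$. Equivalently, $\bar c_B^a(t)$ contains the nonanalytic term $-(k_B^a-x_aw)(-t)^{3/2}/(512f^2M)$.

In every octet baryon, each quark flavor is therefore pulled inward and has a positive normal force at large $r$. The gluon behaves differently:

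$$
p_r^g<0\quad\text{at large }r\qquad\text{if}\qquad A_\pi^g<\tfrac35(1-3x).
\tag{4.5}
$$

The threshold is $3/5$ for $x=0$ and $11/15$ for $x=-2/27$. The lattice value of $A^g_\pi$ at 2 GeV, about one half [31], lies below both. Dropping $\bar c$ would instead give $p_r^a\simeq\mathcal Nk_B^a/r^6$. This has the wrong sign for the gluon and, for $x=0$, is too small by a factor $5/2$ for the quarks.

Two sign properties persist for massive mesons, at order $Q^3$ and with the decuplet included.

**The shear force of every flavor is positive.** Since $Y_\alpha''\ge-2Y_\alpha'/r>0$, we have $S_{\alpha\alpha}\ge\frac34(Y''_\alpha)^2$. It follows that

$$
0<S_{38}\le Y_3''Y_8''\le\tfrac43\sqrt{S_{33}S_{88}}.
$$

All diagonal terms in $[\kappa_a;S]$ are non-negative. The only other term is the $\pi^0\eta$ interference for $u$ and $d$. In the notation of Appendix B, the pion and eta terms of $\tau_{u,d}$ satisfy, for each $n$ and $\omega$,

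$$
\tfrac12w_\pi S_{33}+\tfrac16w_\eta S_{88}\pm\tfrac13w_{\pi\eta}S_{38}\ \ge\ \left(\sqrt{\tfrac13w_\pi w_\eta}-\tfrac49|w_{\pi\eta}|\right)\sqrt{S_{33}S_{88}} .
$$

Every entry of Tables 2 and 3 obeys $w_{\pi\eta}^2\le\frac32w_\pi w_\eta$, and $\frac{16}{81}\cdot\frac32<\frac13$. The right-hand side is thus non-negative. The kaon terms are positive for each flavor, so $s^q>0$. This establishes at long distances, for the whole octet, a property observed numerically for the proton in Ref. [6].

**The force on the strange quarks, and on $u$ and $d$ together, is attractive if $A_\pi^u\ge1/6$.** For these combinations $\kappa_a$ is diagonal. Away from the origin the free field equation gives

$$
\partial_\mu\bar T_a^{\mu\nu}=\partial^\nu\sum_\alpha\kappa_a^{\alpha\alpha}\left[\tfrac14(\partial\phi_\alpha)^2-\tfrac12m_\alpha^2\phi_\alpha^2\right].
$$

Adding the trace and using $\partial_\mu T_a^{\mu\nu}=M\partial^\nu\bar c^a(r)$, we obtain

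$$
-4M\bar c^a(r)=\big[\kappa_a;K-m_\alpha^2\Phi\big]+\big[3m_\alpha^2\kappa_a-B_0m_a\tau_a;\Phi\big]-x_a\big[\mathbb 1;K+\tfrac32m_\alpha^2\Phi\big].
\tag{4.6}
$$

With $y=E_\alpha r$, the first kernel is

$$
K-m_\alpha^2\Phi=\frac{(4+8y+7y^2+2y^3)\,e^{-2y}}{16\pi^2r^6}+2\left(\frac1{r^2}+\omega^2\right)\Phi,\qquad \Phi=\frac{(1+y)^2e^{-2y}}{16\pi^2r^4}.
$$

All three kernels in Eq. (4.6) are therefore positive and decrease with $r$.

It remains to check that the matrix in the second bracket is non-negative. For $a=s$, this follows from $2B_0m_s\tau_s^{\alpha\alpha}\le m_\alpha^2$ and from $\kappa_s^{\alpha\alpha}\ge A_\pi^u$ in the $K$ and $\eta$ channels. For $a=u+d$, it follows from $2B_0\hat m\le m_\alpha^2$ and $\kappa_a^{\alpha\alpha}\ge2A_\pi^u\tau_a^{\alpha\alpha}$. Hence $-\bar c^a(r)$ decreases, and $\mathcal F^a<0$ by Eq. (2.5).

We can also treat the strange mass to all orders, by setting $\hat m=0$ at fixed $m_s$. Only the pion is then massless, and the leading mesonic operators are proportional to the total ones. In particular, differentiating the pion Lagrangian gives $m_s\bar ss=\zeta\,T^\mu{}_\mu$, with $\zeta=\partial\ln f/\partial\ln m_s$. Corrections to the mesonic operators first enter at $\nu=5$. For the nucleon it follows that

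$$
T_a^{\mu\nu}(\boldsymbol r)=A_\pi^a\,\bar T^{\mu\nu}(\boldsymbol r)+\xi_a\,g^{\mu\nu}\hat\varepsilon(r),\qquad \xi_a=(1-\zeta)x_a+\zeta\,\delta_{as},
\tag{4.7}
$$

up to relative corrections of order $r^{-2}\ln r$. Here $\bar T$ and $\hat\varepsilon$ refer to the total EMT, and all constants are those of the two-flavor chiral limit. The strange share of the shear tail is then just $A_\pi^s$, and the isovector $r^{-6}$ tail vanishes.

Conservation of the total EMT gives $\mathcal F^a=(A_\pi^a-\xi_a)\,d\hat\varepsilon/dr$. Inserting the total energy density and pressure from Eqs. (23) and (26) of Ref. [18], we obtain the force through next-to-leading order:

$$
\mathcal F^a\simeq-\frac{\mathcal N(A_\pi^a-\xi_a)}{r^7}\left[27g_A^2-\frac{105}{\pi r}\left(\frac{3g_A^2}{M}+c_2+6c_3\right)\right].
\tag{4.8}
$$

The constants $c_2$ and $c_3$ are the usual second-order pion-nucleon couplings.

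### 4.3 Flavor-decomposed $D$-term of the proton

At $t=0$ the loop function for equal masses is

$$
h(m)\equiv H_\delta(0;m,m)=\frac2\pi\left[\sqrt{m^2-\delta^2}\,\arccos\frac\delta m-\delta\ln\frac m\lambda\right],
\tag{4.9}
$$

which reduces to $m$ for $\delta=0$. For the $\pi\eta$ channel with an intermediate octet,

$$
H_0(0;m_\pi,m_\eta)=\frac{4(m_\pi^2+m_\eta^2)(m_\pi^2+3m_\pi m_\eta+m_\eta^2)}{5(m_\pi+m_\eta)^3}.
\tag{4.10}
$$

Appendix A shows that $dh/dm>0$. At this order, therefore, $D^s_B(0)$ increases with $m_s$ for every octet baryon, whatever the couplings.

To compare with Ref. [6] we use its low normalization point, where gluons and the strange sea of the pion are neglected, so that $v=1$. Equation (3.11) then reads

$$
\begin{aligned}
D_p^s(0)&=\mathring D_p^s+\frac{M}{48\pi f^2}\Big[\tfrac13(5g_D^2-6g_Dg_F+9g_F^2)\,m_K+\tfrac29(g_D-3g_F)^2m_\eta+\tfrac13g_C^2\,h(m_K)\Big],\\
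D_p^{u-d}(0)&=\mathring D_p^{u-d}+\frac{M}{48\pi f^2}\Big[(g_F^2+2g_Dg_F-\tfrac13g_D^2)\,m_K\\
&\hspace{3.2cm}+\tfrac23(g_D+g_F)(3g_F-g_D)H_0(0;m_\pi,m_\eta)-\tfrac19g_C^2\,h(m_K)\Big].
\end{aligned}
\tag{4.11}
$$

A Taylor expansion of these terms in $m_s-\hat m$ converges only for $m_K^2-m_\pi^2\lesssim m_\pi^2$. First-order perturbation theory in $m_s$ cannot represent them at the physical point.

We take $g_D=0.80$, $g_F=0.46$, $g_C=1.5$, $\delta=0.3$ GeV and $M=939$ MeV. We keep $m_\pi=139$ MeV and raise $m_K$ and $m_\eta$ from this value to 495 MeV and 566 MeV, the latter given by the Gell-Mann–Okubo formula. The loop functions at $t=0$ then change as follows, in GeV:

| Intermediate state | $KK$ | $\eta\eta$ | $\pi\eta$ |
|---|---|---|---|
| octet | 0.356 | 0.427 | 0.307 |
| decuplet | 0.226 | 0.279 | 0.18 |

The last entry is a three-point Gauss estimate of Eq. (3.12), and the others follow from Eqs. (4.9) and (4.10). The constants $\mathring D$ cancel in the difference. Adding the resulting shifts to the values of Ref. [6], we find:

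| | Ref. [6], SU(3) symmetric | shifted, $f=110$ MeV | shifted, $f=93$ MeV | Ref. [6], two flavors |
|---|---|---|---|---|
| $D_p^s(0)$ | $-0.44$ | $-0.16$ | $-0.05$ | $0$ |
| $D_p^{u-d}(0)$ | $0.06$ | $0.25$ | $0.32$ | $0.30$ |

The two choices of $f$ are the kaon and pion decay constants. Their difference is a higher-order effect and is not a full error estimate.

Both quantities move most or all of the way to their two-flavor values, although no parameter was adjusted. This indicates that the large strange $D$-term and the vanishing isovector $D$-term of Ref. [6] come mainly from setting $m_K=m_\pi$.

The effect does not depend on trusting the loop at short distances. In the spirit of Ref. [32], consider the part of $D(0)=-\frac{4M}{15}\int d^3r\,r^2s$ that comes from $r>R$. With $y=mr$, the octet kernel is

$$
S=\frac{(3+6y+7y^2+4y^3+y^4)\,e^{-2y}}{16\pi^2r^6}.
$$

A diagonal channel of weight $\kappa W$ thus contributes

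$$
D_{r>R}=-\frac{M\kappa W}{60\pi f^2R}\,e^{-2X}\left(3+\tfrac{19}4X+\tfrac52X^2+\tfrac12X^3\right),\qquad X=mR .
\tag{4.12}
$$

For $R=1$ fm and $f=93$ MeV, the strange contribution of the octet loops is $-0.22$ at the symmetric point, which is half of the model value. With physical masses it is only $-0.03$.

The lattice results are $D_p^s=-0.18(17)$ or $-0.08(17)$, depending on the fit [5]. They refer to a scale of 2 GeV and are not precise enough to test our estimate. The same calculation finds $D^u\approx D^d$. Since our isovector shift is positive, a vanishing physical $D_p^{u-d}$ would require a negative value at the symmetric point. The agreement between the symmetric model and the lattice noted in Ref. [6] should therefore not be read as a confirmation of the model value.

### 4.4 SU(3) breaking and the hyperon GFFs

Table 1 lists the shifts for the whole octet. The other members of each isospin multiplet follow from isospin symmetry. At an arbitrary scale, the shift of $D^q_B$ is $v$ times the corresponding entry plus $A^s_\pi$ times the total. The shift of $D^g_B$ is $A_\pi^g$ times the total.

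**Table 1.** Leading shift of $D_B^q(0)$ from the symmetric point to physical meson masses, for $v=1$, $f=110$ MeV and $M=939$ MeV.

| $B$ | $u$ | $d$ | $s$ | total |
|---|---|---|---|---|
| $p$ | 0.23 | 0.04 | 0.28 | 0.55 |
| $\Lambda$ | 0.27 | 0.27 | 0.61 | 1.16 |
| $\Sigma^+$ | 0.71 | 0.02 | 0.87 | 1.61 |
| $\Xi^0$ | 0.70 | 0.19 | 1.08 | 1.98 |

In Ref. [6] the singlet $D$-terms are degenerate, and the contribution of a flavor to $p$, $\Sigma^+$ or $\Xi^0$ depends only on its number of valence quarks. Both rules fail already at order $m_q^{1/2}$. For example, $D^s_p$ and $D^d_{\Sigma^+}$ are equal in the symmetric limit, but their shifts are $0.28$ and $0.02$. The hyperon shifts are comparable to the symmetric values themselves, so they should be taken only as a guide to the sign and pattern of the breaking.

A relation of the Coleman–Glashow type [33] does survive. The isovector matrix element involves only the weights $w_K'$ and $w_{\pi\eta}$. In Tables 2 and 3, the entries for $p$ and $\Xi^0$ add up to the entry for $\Sigma^+$ in both of these columns. The constants $\mathring D$ obey the same relation, because SU(3) symmetry gives $\mathring D^{u-d}_{\Sigma^+}=\mathring D_p^{u-s}$ and $\mathring D^{u-d}_{\Xi^0}=\mathring D_p^{d-s}$. Hence

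$$
D_p^{u-d}(t)+D_{\Xi^0}^{u-d}(t)=D_{\Sigma^+}^{u-d}(t)+O(Q^2\ln Q)
\tag{4.13}
$$

for arbitrary meson masses and couplings. The same sum rule holds for every distribution in Eq. (3.10), and hence for the isovector force.

## 5 Conclusions and summary

We have derived the flavor-decomposed GFFs of the baryon octet through third chiral order, with SU(3) breaking and the twist-4 part included. The main findings are the following.

- The leading SU(3) breaking of every quark and gluon $D$-term is of order $m_q^{1/2}$ and is given by Eq. (3.11) without a counterterm. It violates the valence-counting rules of the symmetric limit but preserves Eq. (4.13).
- For the proton, it removes most of the strange $D$-term of the symmetric $\chi$QSM. It also accounts for the difference between the two- and three-flavor isovector $D$-terms of that model.
- The long-range twist-4 distributions are fixed by the same constants. In the chiral limit we obtained the exact tail of the force on each flavor, and the condition (4.5) under which the gluon violates the local stability criterion.

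The method has limits. It does not describe the core of the baryon, and it does not determine the symmetric constants $\mathring D$ or the forward values of $A$, $J$ and $\bar c$. We have not computed the $O(m_q\ln m_q)$ corrections to the $D$-terms, which may be substantial at the physical kaon mass. The numerical values in Sections 4.3 and 4.4 are therefore leading-order estimates. A lattice calculation of $D_p^{u-d}$ as a function of $m_s$ would test Eq. (3.11) directly.

## Appendix A: Loop integrals

Let $\boldsymbol k_1+\boldsymbol k_2=\boldsymbol\Delta$, $N_1=\boldsymbol k_1^2+E_\alpha^2$ and $N_2=\boldsymbol k_2^2+E_\beta^2$. With a Feynman parameter we write $\boldsymbol k_1=\boldsymbol\ell+\bar z\boldsymbol\Delta$, $\boldsymbol k_2=-\boldsymbol\ell+z\boldsymbol\Delta$ and $\mathcal M^2=\mathcal M_0^2+\omega^2$. In dimensional regularization,

$$
\int\frac{d^3\ell}{(2\pi)^3}\frac{1}{(\ell^2+\mathcal M^2)^2}=\frac1{8\pi\mathcal M},\qquad 
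\int\frac{d^3\ell}{(2\pi)^3}\frac{\ell^i\ell^j}{(\ell^2+\mathcal M^2)^2}=-\frac{\mathcal M\,\delta^{ij}}{8\pi}.
\tag{A.1}
$$

The Fourier transform of $\partial_k\partial_iY_\alpha\,\partial_l\partial_iY_\beta$ is the integral of $k_1^kk_2^l\,(\boldsymbol k_1\cdot\boldsymbol k_2)/(N_1N_2)$. We use

$$
2\boldsymbol k_1\cdot\boldsymbol k_2=E_\alpha^2+E_\beta^2-t-N_1-N_2 .
$$

The terms with a canceled denominator do not depend on $\boldsymbol\Delta$. The coefficient of $\Delta^k\Delta^l$, which determines $D/4M$, is therefore

$$
\frac{E_\alpha^2+E_\beta^2-t}{16\pi}\int_0^1dz\,\frac{z\bar z}{\mathcal M}.
\tag{A.2}
$$

With a cutoff $\lambda/2$ on $|\omega|$, the frequency averages are

$$
\left\langle\frac1{\mathcal M}\right\rangle=\frac{2\arccos(\delta/\mathcal M_0)}{\pi\sqrt{\mathcal M_0^2-\delta^2}},\qquad 
\left\langle\frac{\omega^2}{\mathcal M}\right\rangle=\frac{2\delta}\pi\ln\frac\lambda{\mathcal M_0}-\delta^2\left\langle\frac1{\mathcal M}\right\rangle .
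\tag{A.3}
$$

Equations (A.2) and (A.3) give Eqs. (3.11) and (3.12). The divergence does not depend on $t$ or on the meson masses, so it renormalizes $\mathring D$. For equal masses at $t=0$, Eq. (A.2) gives $h(m)=\langle E\rangle$, and hence $dh/dm=\langle m/E\rangle>0$.

In the same way, the Fourier transforms of $\Phi$ and $K$ are

$$
\tilde\Phi=-\frac1{8\pi}\int_0^1dz\left(3\mathcal M-\frac{z\bar zt}{\mathcal M}\right),\qquad 
\tilde K=\tfrac12(t-m_\alpha^2-m_\beta^2)\,\tilde\Phi+\text{const}.
\tag{A.4}
$$

The transform of $\epsilon^{ijl}\sigma^l\,\partial_iY_\alpha\,\partial_k\partial_jY_\beta$ is $-i(\boldsymbol\sigma\times\boldsymbol\Delta)^k\int dz\,\mathcal M/(8\pi)$, while $T^{0k}=\frac i2(\boldsymbol\sigma\times\boldsymbol\Delta)^kJ$. The loop parts of the remaining form factors are thus

$$
\begin{aligned}
M\bar{\mathcal E}^a&=\Big[\kappa_a;\big(\tfrac18(t-m_\alpha^2-m_\beta^2)-\omega^2\big)\tilde\Phi\Big],\\
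M\hat{\mathcal E}^a&=\tfrac14\big[B_0m_a\tau_a;\tilde\Phi\big]+\tfrac18x_a\big[\mathbb 1;(t+m_\alpha^2)\tilde\Phi\big],\\
J^a&=-\frac1{16\pi f^2}\sum_{n,\alpha,\beta}\eta_n\kappa_a^{\alpha\beta}W_n^{\alpha\beta}\int_{-\infty}^\infty\frac{d\omega}\pi\frac{\omega^2}{\delta_n^2+\omega^2}\int_0^1dz\,\mathcal M .
\end{aligned}
\tag{A.5}
$$

To each one must add a constant, fixed by the forward value, and an SU(3)-symmetric term linear in $t$. These absorb the divergences. The form factors $A^a$ and $\bar c^a$ then follow from Eq. (2.4).

## Appendix B: Spin-flavor weights

We represent the baryon by a traceless matrix $B$ with ${\rm tr}\,B^\dagger B=1$. The proton, $\Sigma^+$ and $\Xi^0$ have a single nonzero entry, at positions 13, 12 and 32, respectively, and $\Lambda=\lambda^8/\sqrt2$.

Let $X_\alpha$ be the traceless part of $g_D\{\lambda^\alpha,B\}+g_F[\lambda^\alpha,B]$. Let $Z_\alpha^{abc}$ be the totally symmetric part of $\epsilon^{ade}\lambda^\alpha_{bd}B_{ce}$. Then

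$$
W_8^{\alpha\beta}={\rm tr}\,X_\alpha^\dagger X_\beta,\qquad W_{10}^{\alpha\beta}=\tfrac23g_C^2\,(Z_\alpha^{abc})^*Z_\beta^{abc}.
\tag{B.1}
$$

We denote by $w_\pi$, $w_K$ and $w_\eta$ the sums of $W^{\alpha\alpha}$ over the pions, the kaons and the eta. We also define

$$
w_K'=W^{44}+W^{55}-W^{66}-W^{77},\qquad w_{\pi\eta}=\sqrt3\,W^{38}.
$$

The first three weights are the same throughout an isospin multiplet, and the last two are proportional to the third component of isospin. For any loop function $H$, the flavor sums $\sum_{\alpha\beta}\tau^{\alpha\beta}W^{\alpha\beta}H_{\alpha\beta}$ are

$$
\begin{aligned}
s:&\quad \tfrac12w_KH_{KK}+\tfrac23w_\eta H_{\eta\eta},\\
u+d:&\quad w_\pi H_{\pi\pi}+\tfrac12w_KH_{KK}+\tfrac13w_\eta H_{\eta\eta},\\
u-d:&\quad \tfrac12w_K'H_{KK}+\tfrac23w_{\pi\eta}H_{\pi\eta}.
\end{aligned}
\tag{B.2}
$$

**Table 2.** Weights for intermediate octet states.

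| $B$ | $w_\pi$ | $w_K$ | $w_\eta$ | $w'_K$ | $w_{\pi\eta}$ |
|---|---|---|---|---|---|
| $p$ | $3(g_D+g_F)^2$ | $\frac{10}3g_D^2-4g_Dg_F+6g_F^2$ | $\frac13(g_D-3g_F)^2$ | $-\frac23g_D^2+4g_Dg_F+2g_F^2$ | $(g_D+g_F)(3g_F-g_D)$ |
| $\Lambda$ | $4g_D^2$ | $\frac43g_D^2+12g_F^2$ | $\frac43g_D^2$ | $0$ | $0$ |
| $\Sigma^+$ | $\frac43g_D^2+8g_F^2$ | $4g_D^2+4g_F^2$ | $\frac43g_D^2$ | $8g_Dg_F$ | $4g_Dg_F$ |
| $\Xi^0$ | $3(g_D-g_F)^2$ | $\frac{10}3g_D^2+4g_Dg_F+6g_F^2$ | $\frac13(g_D+3g_F)^2$ | $\frac23g_D^2+4g_Dg_F-2g_F^2$ | $(g_D-g_F)(g_D+3g_F)$ |

**Table 3.** Weights for intermediate decuplet states, in units of $\frac23g_C^2$.

| $B$ | $w_\pi$ | $w_K$ | $w_\eta$ | $w'_K$ | $w_{\pi\eta}$ |
|---|---|---|---|---|---|
| $p$ | $4$ | $1$ | $0$ | $-1/3$ | $0$ |
| $\Lambda$ | $3$ | $2$ | $0$ | $0$ | $0$ |
| $\Sigma^+$ | $2/3$ | $10/3$ | $1$ | $2$ | $1$ |
| $\Xi^0$ | $1$ | $3$ | $1$ | $7/3$ | $1$ |

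## References

[1] D. B. Kaplan and A. Manohar, Nucl. Phys. B 310 (1988) 527.

[2] D. G. Caldi and H. Pagels, Phys. Rev. D 10 (1974) 3739.

[3] M. V. Polyakov and P. Schweitzer, Int. J. Mod. Phys. A 33 (2018) 1830025.

[4] V. D. Burkert, L. Elouadrhiri and F. X. Girod, Nature 557 (2018) 396.

[5] D. C. Hackett, D. A. Pefkou and P. E. Shanahan, arXiv:2310.08484.

[6] H.-Y. Won, H.-Ch. Kim and J.-Y. Kim, JHEP 05 (2024) 173, arXiv:2310.04670.

[7] H.-Ch. Kim, J.-Y. Kim and H.-Y. Won, arXiv:2607.05079.

[8] H.-Y. Won, J.-Y. Kim and H.-Ch. Kim, Phys. Rev. D 106 (2022) 114009.

[9] Y. Qiu, Z. Liu and C. Zhang, arXiv:2611.01948.

[10] H.-Y. Won, H.-Ch. Kim and J.-Y. Kim, arXiv:2307.00740.

[11] M. V. Polyakov and H.-D. Son, JHEP 09 (2018) 156.

[12] Y. Hatta, A. Rajan and K. Tanaka, arXiv:1810.05116.

[13] K. Tanaka, arXiv:2212.09417.

[14] A. V. Belitsky and X. Ji, arXiv:hep-ph/0203276.

[15] M. Diehl, A. Manashov and A. Schäfer, arXiv:hep-ph/0608113.

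[16] M. Strikman and C. Weiss, arXiv:hep-ph/0308191.

[17] K. Goeke et al., Phys. Rev. D 75 (2007) 094021.

[18] H. Alharazin, D. Djukanovic, J. Gegelia and M. V. Polyakov, arXiv:2006.05890.

[19] X.-H. Cao, F.-K. Guo, Q.-Z. Li and D.-L. Yao et al., arXiv:2507.05375.

[20] J.-W. Chen and M. J. Savage, arXiv:nucl-th/0108042.

[21] P. C. Bruns, L. Greil and A. Schäfer, arXiv:1105.6000.

[22] F. He, C.-R. Ji, W. Melnitchouk, A. W. Thomas and P. Wang, Phys. Rev. D 106 (2022) 054006.

[23] X. Ji, Phys. Rev. D 52 (1995) 271.

[24] I. A. Perevalova, M. V. Polyakov and P. Schweitzer, Phys. Rev. D 94 (2016) 054024.

[25] X. Ji and C. Yang, arXiv:2503.01991.

[26] E. Jenkins and A. V. Manohar, Phys. Lett. B 255 (1991) 558; Phys. Lett. B 259 (1991) 353.

[27] T. R. Hemmert, B. R. Holstein and J. Kambor, J. Phys. G 24 (1998) 1831.

[28] M. B. Voloshin and V. I. Zakharov, Phys. Rev. Lett. 45 (1980) 688.

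[29] J. F. Donoghue and H. Leutwyler, Z. Phys. C 52 (1991) 343.

[30] H. B. G. Casimir and D. Polder, Phys. Rev. 73 (1948) 360.

[31] D. C. Hackett, P. R. Oare, D. A. Pefkou and P. E. Shanahan, Phys. Rev. D 108 (2023) 114504.

[32] J. F. Donoghue, B. R. Holstein and B. Borasoy, Phys. Rev. D 59 (1999) 036002.

[33] S. Coleman and S. L. Glashow, Phys. Rev. Lett. 6 (1961) 423.
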